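\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\begin{document}
\title{\bf Bistable traveling fronts in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study monotone fronts of the bistable reaction-diffusion equation which travel along a geodesic of $\HH^N$. Let $c\ge0$ be the speed of the one-dimensional front. We prove that an axisymmetric front with speed $\gamma>0$ exists if and only if $\gamma\ge c-(N-1)$, and that it is unique up to translation. It is a horospheric wave only for the speeds $c\pm(N-1)$. In the hyperbolic plane, for $c\neq1$, we list all these fronts without any symmetry assumption. We also show that the global mean speeds of the transition fronts of $\HH^N$ fill exactly the interval $[\max(c-N+1,0),\,c+N-1]$, and that some transition fronts have no mean speed. In $\R^N$, by contrast, the mean speed always exists and equals $c$.
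\end{abstract}

\tableofcontents

\section{Introduction}

We consider entire solutions $u:\R\times\HH^N\to[0,1]$ of the equation
\begin{equation}\label{eq}
u_t=\Delta u+f(u),
\end{equation}
where $\HH^N$ is the hyperbolic space of dimension $N\ge2$ and curvature $-1$, and $\Delta$ is its Laplace--Beltrami operator. The function $f\in C^2([0,1])$ is bistable: for some $\theta\in(0,1)$,
$$f(0)=f(1)=0,\quad f'(0)<0,\quad f'(1)<0,\quad f<0\text{ on }(0,\theta),\quad f>0\text{ on }(\theta,1).$$
There is then a unique pair $(c,\phi)$ such that
$$\phi''+c\phi'+f(\phi)=0\text{ and }\phi'<0\text{ in }\R,\qquad\phi(-\infty)=1,\quad\phi(0)=\tfrac12,\quad\phi(+\infty)=0,$$
and $c$ has the sign of $\int_0^1f$, see \cite{aw,fm}. We label the two stable states so that $c\ge0$, and we write
$$n=N-1,\qquad a=c+n,\qquad b=c-n.$$
Our aim is to find the fronts by which the state $1$ invades the state $0$, and the speeds at which it can do so.

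\subsection{Known fronts}

In $\R^N$, besides the planar fronts, there are V-shaped, conical and pyramidal fronts with any speed larger than $c$ when $c>0$ \cite{hmr1,nt,t}. Classification results are given in \cite{hmr2}. For $c=0$, axisymmetric fronts were constructed in \cite{cghnr}, and their uniqueness was recently proved in \cite{cg}. Whatever the shape, the interfaces move at the same mean rate: Hamel \cite{h} proved that every transition front of $\R^N$ has global mean speed $c$.

Propagation in $\HH^N$ was first studied by Matano, Punzo and Tesei \cite{mpt}. They identified $b$ as the spreading speed of compactly supported data, when propagation occurs. They also introduced the \emph{horospheric waves}, whose level sets are horospheres. Later works deal with KPP equations, for data invariant under a group of cohomogeneity one \cite{ggq} or with periodic coefficients \cite{hu}. Steady states are studied in \cite{bm,oj,pp}, and translating solitons of the mean curvature flow in $\HH^3$ in \cite{lrs}.

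These works leave three basic questions open. Does \eqref{eq} have traveling fronts other than the horospheric waves? If so, what are their speeds, and can they be classified? Is the mean speed still unique? To our knowledge, no non-horospheric traveling front of \eqref{eq} was known.

\subsection{Traveling fronts and transition fronts}

Fix an oriented geodesic, called the axis, and a totally geodesic hyperplane $\Pi$ orthogonal to it. Write $x=(z,p)$ if $x$ is the image of $p\in\Pi$ by the translation of length $z$ along the axis. If $(r,\omega)\in[0,\infty)\times\Sp^{N-2}$ are the polar coordinates of $p$, the metric is $\cosh^2\!r\,dz^2+dr^2+\sinh^2\!r\,d\omega^2$. When $N=2$, $\omega=\pm1$ labels the two sides of the axis. The smooth function $\rho=\ln\cosh r$ satisfies
\begin{equation}\label{geom}
\Delta z=0,\quad\Delta\rho=n,\quad|\nabla z|^2=e^{-2\rho},\quad|\nabla\rho|^2=1-e^{-2\rho},\quad\nabla z\cdot\nabla\rho=0.
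\end{equation}
The functions $\rho\pm z$ are the Busemann functions of the two ends of the axis. The corresponding horospheric waves are
\begin{equation}\label{horo}
\phi(z+\rho-bt)\quad\text{and}\quad\phi(z-\rho-at).
\end{equation}

The following notion is due to Berestycki and Hamel \cite{bh}. It makes sense on any complete connected manifold $M$, with distance $d$.

\begin{defi}\label{deftf}
A solution $u:\R\times M\to(0,1)$ of \eqref{eq} is a transition front if, for each $t$, $M$ is the disjoint union of two nonempty open sets $\Omega_t^\pm$ and of their common boundary $\Gamma_t$, in such a way that:
\begin{itemize}
\item[(i)] $u(t,x)\to1$ in $\Omega^+_t$ and $u(t,x)\to0$ in $\Omega_t^-$ as $d(x,\Gamma_t)\to\infty$, uniformly in $t$;
\item[(ii)] for each $\ell>0$ there is $\ell'>0$ such that, for all $t\in\R$ and $x\in\Gamma_t$, the ball $B(x,\ell')$ contains points of $\Omega_t^+$ and of $\Omega_t^-$ at distance at least $\ell$ from $\Gamma_t$.
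\end{itemize}
Its lower and upper mean speeds are the $\liminf$ and the $\limsup$ of $d(\Gamma_t,\Gamma_s)/|t-s|$ as $|t-s|\to\infty$, where $d(\Gamma_t,\Gamma_s)$ is the infimum of $d$ on $\Gamma_t\times\Gamma_s$. If they agree, their value is the global mean speed.
\end{defi}

Conditions (i) and (ii) imply the following property.
\begin{itemize}
\item[(P)] For $\eps,\ell>0$ there is $\ell'$ such that, if $x\in\Gamma_t$ or $\eps\le u(t,x)\le1-\eps$, then $B(x,\ell')$ contains a ball of radius $\ell$ where $u(t,\cdot)\ge1-\eps$ and one where $u(t,\cdot)\le\eps$.
\end{itemize}
Thus $\Gamma_t$ stays at bounded Hausdorff distance from $\{u(t,\cdot)=1/2\}$, and the mean speeds depend on $u$ only. In \cite{bh,h}, $\Gamma_t$ is also required to lie in finitely many graphs. We never need this, and each interface constructed below is a single graph over $\Pi$.

\begin{defi}\label{deftw}
A traveling front with speed $\gamma>0$ is a transition front of $\HH^N$ of the form
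$$u(t,x)=U(\sigma,p),\qquad\sigma=t-z/\gamma,$$
with $U_\sigma\ge0$, $U(-\infty,p)=0$ and $U(+\infty,p)=1$ for each $p\in\Pi$. It is axisymmetric if $U$ does not depend on $\omega$.
\end{defi}

The translates of $U$ are the functions $U^\tau=U(\cdot+\tau,\cdot)$. The strong maximum principle gives $U_\sigma>0$.

\section{Main results}

\subsection{Existence of conical fronts}

\begin{theo}\label{thex}
No traveling front has speed less than $b$. For each $\gamma>\max(b,0)$ and each $g\in C^2(\Sp^{N-2})$, there is exactly one traveling front $U=U_{\gamma,g}$ with speed $\gamma$ such that
\begin{equation}\label{cone}
U(\sigma,p)-\phi\big(g(\omega)-a\sigma-\rho\big)\to0\quad\text{as }|\sigma|+\rho\to\infty.
\end{equation}
Its global mean speed is $\min(\gamma,a)$.
\end{theo}

We call these fronts conical, since their interfaces are close to the sets $\rho=(a/\gamma)(z-\gamma t)$. In the half-space model $\{X_N>0\}$, the region not yet invaded at time $0$ is roughly the drop $\{X_N>|X|^{1+a/\gamma}\}$. The sides of the cone come in from the ideal boundary at normal speed $a$, whatever $\gamma$ is. The speed of the tip is set by the times at which they reach the axis. In particular, when $c<n$, fronts exist with every positive speed although the phase $1$ cannot expand from a horoball.

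\subsection{Classification of traveling fronts}

The next two results assume nothing about the shape of the level sets.

\begin{theo}\label{thaxi}
Let $N\ge2$ and $\gamma>0$. An axisymmetric traveling front with speed $\gamma$ exists if and only if $\gamma\ge b$, and it is unique up to translation. It is the first wave in \eqref{horo} if $\gamma=b$, and $U_{\gamma,0}$ if $\gamma>b$.
\end{theo}

The second wave in \eqref{horo} is $U_{a,0}$. Theorem~\ref{thex} shows that uniqueness fails without symmetry. In the plane we can nevertheless give the whole list.

\begin{theo}\label{thplane}
Let $N=2$ and $c\ne1$. The traveling fronts are exactly the following:
\begin{itemize}
\item[(i)] the fronts $U_{\gamma,g}$, with $\gamma>\max(b,0)$ and $(g(-1),g(1))\in\R^2$;
\item[(ii)] if $c>1$, the translates of $\phi(z+\rho-bt)$;
\item[(iii)] if $c>1$, for each $\gamma>b$, one more front, up to translation and reflection across the axis. It satisfies \eqref{cone} on one side of the axis. On the other side it tends to $1$ as $b\sigma-\rho\to+\infty$ and to $0$ as $b\sigma-\rho\to-\infty$.
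\end{itemize}
\end{theo}

The proofs show that each end of the interface either comes from the ideal boundary or goes to it. An incoming end carries one free parameter, and an outgoing end carries none. We do not classify the non-symmetric fronts when $N\ge3$ or $(N,c)=(2,1)$, nor the traveling fronts by which the less stable state invades.

\subsection{The set of mean speeds}

The last theorem covers all transition fronts, with no monotonicity or symmetry assumption.

\begin{theo}\label{thspeed}
The set of the global mean speeds of the transition fronts of $\HH^N$ is
$$\big[\max(c-N+1,0),\ c+N-1\big].$$
Moreover, if $\max(b,0)<\gamma_-\le\gamma_+\le a$, some transition front has lower mean speed $\gamma_-$ and upper mean speed $\gamma_+$.
\end{theo}

So the existence and the uniqueness of the mean speed both fail, although the equation is autonomous, homogeneous and isotropic. The two bounds only use the Ricci curvature.

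\begin{pro}\label{proricci}
Let $M$ be a complete connected $N$-manifold with $\mathrm{Ric}\ge-nk^2$, $k\ge0$. The lower and upper mean speeds of any transition front of $M$ belong to $[c-nk,c+nk]$.
\end{pro}

For $M=\R^N$ this is \cite[Theorem 2.6]{h}, and we follow the comparison with expanding and shrinking balls used there.

\medskip
\noindent{\bf Plan of the paper.} Section~\ref{sec3} collects two barrier lemmas. The conical fronts are built in Section~\ref{sec4}. Section~\ref{sec5} completes the proofs of Theorems~\ref{thex}, \ref{thaxi} and~\ref{thplane}, and Section~\ref{sec6} deals with the mean speeds.

\section{Barriers on balls and on half-lines}\label{sec3}

\subsection{Notations}

Extend $f$ to a $C^1$ function on $\R$, affine outside $[0,1]$, and let $L=\max|f'|$. Fix $\delta\in(0,1/4)$ and $\nu>0$ with $f'\le-\nu$ outside $(2\delta,1-2\delta)$. Fix $A>0$ with $\phi(A)\le\delta$ and $\phi(-A)\ge1-\delta$, and let $K=(L+\nu)/\min_{[-A,A]}|\phi'|$. All our barriers are of Fife--McLeod type \cite{fm} and rest on the inequalities
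\begin{equation}\label{FM}
\pm\big(f(\phi(\zeta)\pm q)-f(\phi(\zeta))\big)\le-\nu q+Kq\,|\phi'(\zeta)|\,\mathbf 1_{\{|\zeta|\le A\}}\qquad(\zeta\in\R,\ 0\le q\le\delta).
\end{equation}
The letter $C$ denotes constants that may change from line to line. There is $\lambda\in(0,1]$ such that
$$\phi(\zeta)\le Ce^{-\lambda\zeta}\quad\text{and}\quad|\phi'(\zeta)|+|\phi''(\zeta)|\le Ce^{-\lambda|\zeta|}.$$
With $\cN[w]=w_t-\Delta w-f(w)$, any function $\zeta(t,x)$ satisfies
\begin{equation}\label{Nphi}
\cN[\phi(\zeta)]=(\zeta_t-\Delta\zeta+c)\,\phi'(\zeta)+(1-|\nabla\zeta|^2)\,\phi''(\zeta).
\end{equation}

We use the comparison principle for bounded sub- and supersolutions in $\HH^N$. By the Schauder estimates, applied to $u$ and to $u_t$, the derivatives $\nabla u$, $\nabla^2u$, $u_t$ and $u_{tt}$ of entire solutions are uniformly bounded and H\"older continuous. We may therefore recenter a solution by time shifts and isometries, and pass to a limit along a subsequence. Comparison with the equation $y'=f(y)$ shows that
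\begin{equation}\label{liou}
\text{an entire solution with values in $[0,\delta]$ (resp. $[1-\delta,1]$) equals $0$ (resp. $1$).}
\end{equation}

Lastly, suppose that $T\in C^{1,1}_{loc}(\HH^N)$, that $0<\inf|\nabla T|\le\sup|\nabla T|<\infty$, and that an entire solution $u$ satisfies
\begin{equation}\label{arrival}
u\to1\ \text{ as }t-T(x)\to+\infty,\qquad u\to0\ \text{ as }t-T(x)\to-\infty,\qquad\text{uniformly}.
\end{equation}
Then $u$ is a transition front with $\Gamma_t=\{T=t\}$ and $\Omega^+_t=\{T<t\}$. Indeed, by following the gradient lines of $T$, one sees that $d(x,\Gamma_t)$ is comparable to $|t-T(x)|$ and that (ii) holds in Definition~\ref{deftf}.

\subsection{Two lemmas}

In the first lemma, $c$ may have either sign.

\begin{lem}\label{lemball}
Let $M$ be as in Proposition~\ref{proricci}, let $\eps>0$ and $0<\delta_1\le\min(\delta,\eps/K)$. There is $R>0$ with the following property. For $o\in M$, $h=(1+d(o,\cdot)^2)^{1/2}$ and any $C^1$ function $\beta(t)\ge R$,
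\begin{itemize}
\item $\phi(h-\beta)-\delta_1$ is a weak subsolution if $\beta'\le c-nk-\eps$;
\item $\phi(\beta-h)+\delta_1$ is a weak supersolution if $\beta'\le-(c+nk+\eps)$.
\end{itemize}
\end{lem}

\begin{proof}
The Laplacian comparison theorem \cite[Chapter I]{sy} gives $\Delta d\le nk+n/d$ in the sense of distributions. Hence $\Delta h\le nk+N/h$, while $1-|\nabla h|^2=h^{-2}$ almost everywhere. Moreover $h^{-1}e^{-\lambda|h-\beta|}\le C/\beta$. By \eqref{FM} and \eqref{Nphi},
$$\cN[\phi(h-\beta)-\delta_1]\le(K\delta_1-\eps)|\phi'|-\nu\delta_1+C/R,$$
and $-\cN[\phi(\beta-h)+\delta_1]$ obeys the same bound. It remains to take $R$ large.
\end{proof}

On bounded time intervals, these functions are respectively negative and larger than $1$ outside a compact set. They can thus be compared with solutions on any such $M$.

The second lemma is a stability estimate for a perturbed one-dimensional equation. A corrector decaying in space, as below, also appears in \cite[Lemma 3.6]{h}. For $\iota=\pm1$, set $b_\iota=\iota c-n$, so that $b_1=b$ and $b_{-1}=-a$.

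\begin{lem}\label{lemline}
Assume that $b_\iota\ne0$ and that $v:\R\times[1,\infty)\to[0,1]$ satisfies
\begin{equation}\label{pert}
|v_t-v_{\rho\rho}-nv_\rho-f(v)|\le C_0e^{-2\rho}.
\end{equation}
There are positive constants $\kappa$, $\rho_1$, $B_0$, $C_1$ with the following property. Let $0<\eps\le\delta/2$ and $B\ge B_0$, and let $\beta(t)$ be affine with slope $b_\iota$. Assume that $\beta\ge B$ and $|v(\cdot,\rho_1)-\phi(-\iota\infty)|\le\delta/4$ on $[t_0,t_1]$. Set
$$q=\eps e^{-\kappa(t-t_0)}+\tfrac\delta2e^{-\kappa(\rho-\rho_1)},\qquad\eta=C_1(\eps+e^{-\kappa B}).$$
If $v\le\phi(\iota(\rho-\beta))+\eps$ for $t=t_0$ and $\rho\ge\rho_1$, then
$$v\le\phi\big(\iota(\rho-\beta)-\eta\big)+q\quad\text{in }[t_0,t_1]\times[\rho_1,\infty).$$
Likewise, if $v\ge\phi(\iota(\rho-\beta))-\eps$ for $t=t_0$ and $\rho\ge\rho_1$, then $v\ge\phi(\iota(\rho-\beta)+\eta)-q$ in that set.
\end{lem}

\begin{proof}
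Take $\kappa=\min(1,\nu/2)$, and $\rho_1\ge1$ with $C_0e^{-2\rho_1}\le\nu\delta/4$. Let $\bar P=1+K\delta/\kappa$ and
$$P(t)=K\int_{t_0}^t\big(\eps e^{-\kappa(s-t_0)}+e^{-\kappa(\beta(s)-A-\bar P-\rho_1)}\big)ds.$$
Since $\beta\ge B$ has nonzero slope, $P\le\eta$ for a suitable $C_1$, and $P\le\bar P$ if $B_0$ is large. Let $\zeta=\iota(\rho-\beta)\mp P$ and $w=\phi(\zeta)\pm q$. Where $|\zeta|\le A$, we have $\rho\ge\beta-A-\bar P$, hence $Kq\le P'$. Also $q\le\delta$ and $q_t-q_{\rho\rho}-nq_\rho\ge-\kappa q$. So \eqref{FM} gives
$$\pm\big(w_t-w_{\rho\rho}-nw_\rho-f(w)\big)\ge\big(P'-Kq\mathbf 1_{\{|\zeta|\le A\}}\big)|\phi'(\zeta)|+\frac{\nu q}2\ge C_0e^{-2\rho}.$$
At $\rho=\rho_1$, we have $q\ge\delta/2$, and $|\phi(\zeta)-\phi(-\iota\infty)|\le\delta/4$ if $B_0$ is large. Thus $\pm(w-v)\ge0$ on the parabolic boundary, and the maximum principle concludes the proof.
\end{proof}

\section{Existence of conical fronts}\label{sec4}

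For later use, we let the tip move at a variable speed. Let $\max(b,0)<\gamma_-\le\gamma_+<\infty$, and let $\Theta\in C^2(\R)$ satisfy
\begin{equation}\label{Theta}
1/\gamma_+\le\Theta'\le1/\gamma_-,\qquad\sup|\Theta''|<\infty.
\end{equation}
In this section $\sigma=t-\Theta(z)$. Traveling fronts correspond to $\Theta(z)=z/\gamma$.

\begin{pro}\label{proex}
For each $g\in C^2(\Sp^{N-2})$, there is an entire solution $u$, nondecreasing in $t$, such that
\begin{equation}\label{cone2}
u-\phi\big(g(\omega)-a\sigma-\rho\big)\to0\quad\text{uniformly as }|\sigma|+\rho\to\infty.
\end{equation}
It is a transition front with $\Gamma_t=\{T=t\}$, where $T=\Theta(z)-\rho/a$. If $\Theta(z)=z/\gamma$, it is a traveling front with speed $\gamma$, which is axisymmetric when $g$ is constant.
\end{pro}

\subsection{Proof of Proposition~\ref{proex}}\label{sec41}

{\it Step 1: sub- and supersolutions.} Let $G\in C^2(\Pi)$ be equal to $g(\omega)$ for $r\ge1$, with $G\equiv g$ if $g$ is constant. Set
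$$\mu=\gamma_--b>0,\qquad\delta_1=\min(\delta,a/K,\mu/K),\qquad\chi=\frac1{1+e^{-\kappa\sigma}},\qquad q=\delta_1\chi.$$
As a function of $\sigma$, $\chi$ satisfies $0\le\chi'\le\kappa\chi$ and $|\chi''|\le\kappa^2\chi$. We can therefore fix $\kappa\in(0,\lambda a/2]$ so small that
\begin{equation}\label{q}
q_t-\Delta q\ge-\nu q/2.
\end{equation}
For real numbers $\Lambda$, $R$ and $D$, define
$$H_\Lambda(\sigma)=R-a\sigma-\frac\Lambda\kappa\ln(1+e^{\kappa\sigma}),\qquad\zeta_\Lambda=H_\Lambda(\sigma)+G-\rho,$$
$$\zeta_*=z+\rho-\Theta^{-1}(t)-R+D.$$

\begin{lem}\label{lembar}
There are $\Lambda>a$ and $D>0$ such that, for all large $R$, the functions
$$\underline u=\max\big(\phi(\zeta_{-a})-q,\,0\big)\quad\text{and}\quad\overline u=\min\big(\phi(\zeta_\Lambda)+\phi(\zeta_*)+q,\,1\big)$$
are respectively a subsolution and a supersolution in $\R\times\HH^N$. Moreover $\underline u=0$ for $\rho\le1$.
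\end{lem}

The proof is given in Section~\ref{sec42}. The subsolution is a tube which shrinks and then stops at a large radius. In the supersolution, the tube meets a horospheric cap far from the axis, and the two interfaces annihilate each other. Sums of two facing fronts were used in this way on the line in \cite{fmn,gm}.

Since $H_\Lambda\le H_{-a}$, we have $\underline u\le\overline u$. Also $\overline u$ is nondecreasing in $t$.

\smallskip
{\it Step 2: the solution.} For $j\in\mathbb N$, let $u_j$ solve \eqref{eq} for $t>-j$ with $u_j(-j,\cdot)=\sup_{s\le-j}\underline u(s,\cdot)$. By comparison,
$$\underline u(s,\cdot)\le u_j(t,\cdot)\le\overline u(t,\cdot)\quad\text{for }t\ge-j\text{ and }s\le t.$$
Hence $u_j$ is nondecreasing in $j$. Its limit $u\le\overline u$ is the least entire solution such that $u(t,\cdot)\ge\underline u(s,\cdot)$ for all $s\le t$. By minimality, $u$ is nondecreasing in $t$. For the same reason, it is invariant under every combination of a time shift and an isometry which preserves $\underline u$.

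\smallskip
{\it Step 3: the behavior away from the tip.} As $\sigma\to-\infty$, we have $q\to0$ and $\zeta_*\ge\gamma_-|\sigma|-R+D\to\infty$, while $H_\Lambda$ and $H_{-a}$ both equal $R-a\sigma+o(1)$. Thus
\begin{equation}\label{past}
u-\phi(R+G-a\sigma-\rho)\to0\quad\text{uniformly as }\sigma\to-\infty.
\end{equation}
Next, recenter $u$ along a sequence on which $\sigma$ is bounded below and $\rho\to\infty$. Since $u\ge\underline u$, any limit is at least $1-\delta$. By \eqref{liou}, $u\to1$ along the sequence.

It remains to consider sequences on which $\rho$ is bounded and $\sigma\to+\infty$. Recenter by time shifts and translations along the axis, and let $u_\infty$ be a limit. As $H_{-a}(+\infty)=R$, we have at all times
$$u_\infty\ge\psi:=\max\big(\phi(R'-\rho)-\delta_1,0\big),\qquad R'=R+\max|G|.$$
For $R$ large, $\psi$ is a subsolution, because
$$\cN[\phi(R'-\rho)-\delta_1]\le(K\delta_1-a)|\phi'|-\nu\delta_1+Ce^{-\lambda R'}.$$
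The solution starting from $\psi$ increases to a steady state $v(r)\le u_\infty$, and $v(+\infty)=1$ by \eqref{liou}. It satisfies
$$v''+\big(\tanh r+(n-1)\coth r\big)v'+f(v)=0,\qquad v'(0)=0.$$
Let $F(s)=\int_0^sf$. The function $E=v'^2/2+F(v)$ is nonincreasing, with $E'<0$ where $r>0$ and $v'\neq0$. Since $c\ge0$, we have $F(1)=\max_{[0,1]}F$, so that $E(0)\le F(1)\le E(+\infty)$. Hence $v\equiv1$ and $u_\infty\equiv1$.

After a time shift by $R/a$, we obtain \eqref{cone2}. This implies \eqref{arrival}. Since
\begin{equation}\label{gradT}
|\nabla T|^2=\Theta'(z)^2e^{-2\rho}+a^{-2}(1-e^{-2\rho}),
\end{equation}
$u$ is a transition front. The last assertion follows from Step 2.\qed

\subsection{Proof of Lemma~\ref{lembar}}\label{sec42}

The quantities $|\nabla\sigma|^2$, $\Delta\sigma$, $|\nabla G|^2$, $\Delta G$ and $\nabla G\cdot\nabla\rho$ are $O(e^{-2\rho})$. The vector $\nabla\sigma$ is orthogonal to $\nabla G$ and $\nabla\rho$, and $H_\Lambda'=-a-\Lambda\chi$. By \eqref{geom},
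$$\Delta\zeta_\Lambda=-n+O(e^{-2\rho}),\qquad|\nabla\zeta_\Lambda|^2=1+O(e^{-2\rho}).$$
Moreover $e^{-2\rho-\lambda|\zeta_\Lambda|}\le e^{-\lambda(\rho+\zeta_\Lambda)}\le Ce^{-\lambda H_\Lambda}$. So \eqref{Nphi} gives, for every $\Lambda\in\R$,
\begin{equation}\label{err}
\big|\cN[\phi(\zeta_\Lambda)]-\Lambda\chi|\phi'(\zeta_\Lambda)|\big|\le C_\Lambda e^{-\lambda H_\Lambda},
\end{equation}
where $C_\Lambda$ does not depend on $R$.

\smallskip
{\it Step 1: the subsolution.} We have $H_{-a}=R-(a/\kappa)\ln\chi$, hence $e^{-\lambda H_{-a}}\le e^{-\lambda R}\chi$. From \eqref{FM}, \eqref{q} and \eqref{err},
$$\cN[\phi(\zeta_{-a})-q]\le(K\delta_1-a)\chi|\phi'(\zeta_{-a})|+\big(Ce^{-\lambda R}-\nu\delta_1/2\big)\chi\le0$$
for $R$ large. If $\rho\le1$ and $R$ is large, then also $\phi(\zeta_{-a})\le Ce^{-\lambda R}\chi\le q$.

\smallskip
{\it Step 2: an inequality for the supersolution.} Let $\phi_1=\phi(\zeta_\Lambda)$, $\phi_2=\phi(\zeta_*)$, $w=\phi_1+\phi_2+q$ and $Z=\zeta_\Lambda+\zeta_*$. By \eqref{geom} and \eqref{Nphi}, $\cN[\phi_2]\ge\mu|\phi'(\zeta_*)|$. The smaller of $\phi_1,\phi_2$ is at most $\phi(Z/2)$. Applying \eqref{FM} to the larger one, we get
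$$f(w)-f(\phi_1)-f(\phi_2)\le-\nu q+Kq\big(|\phi'(\zeta_\Lambda)|+|\phi'(\zeta_*)|\big)+2L\phi(Z/2).$$
As $Kq\le\min(a\chi,\mu)$, it follows that $\cN[w]\ge I+J$, where
$$I=(\Lambda-a)\chi|\phi'(\zeta_\Lambda)|+\frac{\nu q}4-2L\phi(Z/2),\qquad J=\frac{\nu q}4-C_\Lambda e^{-\lambda H_\Lambda}.$$
Since $z-\Theta^{-1}(t)$ has the sign of $-\sigma$,
\begin{equation}\label{Z}
\begin{aligned}
Z&\ge D-\max|G|-(\Lambda/\kappa)\ln2+a|\sigma|&&\text{if }\sigma\le0,\\
Z&\le D+\max|G|-a\sigma&&\text{if }\sigma\ge0.
\end{aligned}
\end{equation}

{\it Step 3: choice of $\Lambda$, $D$ and $R$, in this order.} We show that $I,J\ge0$ wherever $w<1$. Fix $A_1,Z_0>0$ such that $\phi(-A_1)\ge1-\delta_1/2$ and $2L\phi(Z_0/2)\le\nu\delta_1/8$. Choose $\Lambda$ with
$$(\Lambda-a)\min_{[-A_1,Z_0+A_1]}|\phi'|\ge4L.$$
Suppose that $\sigma\ge0$ and $w<1$. Then $\chi\ge1/2$, so $\zeta_\Lambda$ and $\zeta_*$ are larger than $-A_1$. If $Z\ge Z_0$, then $I\ge0$ by the choice of $Z_0$. If $Z\le Z_0$, then $\zeta_\Lambda\le Z_0+A_1$, and $I\ge0$ by the choice of $\Lambda$.

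For $\sigma\le0$, we have $q\ge\delta_1e^{-\kappa|\sigma|}/2$, while \eqref{Z} gives $\phi(Z/2)\le Ce^{-\lambda D/2}e^{-\kappa|\sigma|}$, with $C$ independent of $D$ and $R$. So $I\ge0$ there if $D$ is large.

Finally, if $w<1$, then either $\sigma\le0$ or $Z>-2A_1$. By \eqref{Z}, $\sigma\le(D+\max|G|+2A_1)/a$ in both cases. In this range $e^{-\lambda H_\Lambda}\le Ce^{-\lambda R}\chi$, with $C$ independent of $R$. Thus $J\ge0$ for $R$ large.\qed

\section{Classification of traveling fronts}\label{sec5}

In this section $\gamma>0$ is fixed and $\sigma=t-z/\gamma$. For a function $W(\sigma,p)$,
$$\cN[W]=W_\sigma-\gamma^{-2}e^{-2\rho}W_{\sigma\sigma}-\Delta'W-f(W),$$
where $\Delta'$ is the restriction of $\Delta$ to functions of $p$. This operator is locally uniformly elliptic in $\R\times\Pi$.

\subsection{Incoming and outgoing rays}

We use the following Liouville theorem, which is the case $N=1$ of \cite[Proposition 2.2]{h}. \emph{Let $W:\R^2\to(0,1)$ solve $W_t=W_{yy}+f(W)$. Assume that, for some function $\xi$, $W(t,\xi(t)+y)$ tends to $1$ as $y\to-\infty$ and to $0$ as $y\to+\infty$, uniformly in $t$. Then $W$ is a translate of $\phi(y-ct)$.}

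\begin{lem}\label{lemray}
Let $U$ be a traveling front, and assume that $U$ is axisymmetric or that $N=2$. Let $v(\sigma,\rho)$ be the restriction of $U$ to a ray $\{\omega=\mathrm{const}\}$ of $\Pi$. Then one of the following holds.
\begin{itemize}
\item The ray is \emph{incoming}: \eqref{cone} holds on it for some number $g(\omega)$, called its phase.
\item The ray is \emph{outgoing}: $b\ge0$; $v\to0$ as $\rho\to\infty$, uniformly for $\sigma$ bounded above; and, for some function $\xi(\sigma)=b\sigma+o(\sigma)$,
$$\sup_{\rho\ge0}|v(\sigma,\rho)-\phi(\rho-\xi(\sigma))|\to0\quad\text{as }\sigma\to+\infty.$$
If $b>0$, then $v_\sigma$ has a positive lower bound on $\{\delta/4\le v\le1-\delta/4,\ \sigma\ge\sigma_1\}$ for some $\sigma_1$.
\end{itemize}
\end{lem}

\begin{proof}
We write $t$ for $\sigma$. By \eqref{geom},
$$v_t=v_{\rho\rho}+nv_\rho+f(v)+e^{-2\rho}\big(\gamma^{-2}v_{tt}-v_{\rho\rho}\big),$$
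so that \eqref{pert} holds.

\smallskip
{\it Step 1: there is only one interface far from the axis.} On a ball of fixed radius centered at $(0,p)$, we have $z=O(e^{-\rho})$ by \eqref{geom}. Since $u_t$ is bounded, (P) takes the following form. For $\eps\in(0,1/4)$ and $\ell>0$, there is $\ell'(\eps,\ell)$ such that, if $\rho$ is large (independently of $t$) and $\eps\le v(t,\rho)\le1-\eps$, then $[\rho-\ell',\rho+\ell']$ contains an interval of length $\ell$ where $v(t,\cdot)\ge1-\eps$ and one where $v(t,\cdot)\le\eps$.

Fix $\eps$ and let $\ell_0=\ell'(\eps,1)$. Call an interval of length $\ell_0$ \emph{high} at time $t$ if $v(t,\cdot)\ge1-\eps$ on it, and \emph{low} if $v(t,\cdot)\le\eps$. We claim that, far from the axis, no low interval lies between two high ones. Otherwise, let $Y$ be the closed gap between these two. At some later time $t'$ we have $\min_Yv(t',\cdot)=1/2$, and the two intervals are still high. Then $v(t',\cdot)\ge1/2$ within distance $\ell_0$ of a point where it equals $1/2$, against the definition of $\ell_0$. Going backward in time, we see in the same way that no high interval lies between two low ones.

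Two distant points with $\eps\le v(t,\cdot)\le1-\eps$ would each have a high and a low interval nearby. These four intervals would contain one of the two excluded patterns. Hence there are $\rho_\eps$ and $D_\eps$ such that
\begin{equation}\label{diam}
\operatorname{diam}\{\rho\ge\rho_\eps:\ \eps\le v(t,\rho)\le1-\eps\}\le D_\eps\quad\text{for all }t\in\R.
\end{equation}

{\it Step 2: the limiting profile.} Define the continuous function $S$ by $v(S(\rho),\rho)=1/2$. By \eqref{diam} and the boundedness of $v_t$, it has no finite limit point as $\rho\to\infty$. So $\iota S(\rho)\to+\infty$ for some $\iota=\pm1$. For $\iota t$ large, pick $\xi(t)$ with $S(\xi(t))=t$. Then $\xi(t)\to\infty$ as $\iota t\to+\infty$.

When $\iota t$ is large, $v(t,\cdot)$ is close to $\phi(-\iota\infty)$ on $[0,\rho_\eps]$, and it lies on the other side of $1/2$ for all large $\rho$. By \eqref{diam} and continuity,
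\begin{equation}\label{single}
\begin{aligned}
|v(t,\rho)-\phi(-\iota\infty)|&<\eps&&\text{for }0\le\rho<\xi(t)-D_\eps,\\
|v(t,\rho)-\phi(\iota\infty)|&<\eps&&\text{for }\rho>\xi(t)+D_\eps.
\end{aligned}
\end{equation}
Let $\iota t_j\to+\infty$. A subsequence of $v(t+t_j,y+\xi(t_j))$ converges in $C^{1,2}_{loc}$ to a solution of $w_t=w_{yy}+nw_y+f(w)$ with $w(0,0)=1/2$. Thus $0<w<1$, and \eqref{single} shows that $\xi(t+t_j)-\xi(t_j)$ is bounded for each $t$. By \eqref{single} again, the Liouville theorem applies to $w(t,\iota y-nt)$. It yields $w=\phi(\iota(y-b_\iota t))$.

The sequence was arbitrary. Hence, as $\iota t\to+\infty$,
\begin{equation}\label{profile}
\sup_{\rho\ge0}\big|v(t,\rho)-\phi\big(\iota(\rho-\xi(t))\big)\big|\to0,
\end{equation}
and $\xi(t+s)-\xi(t)\to b_\iota s$ locally uniformly in $s$, so that $\xi(t)/t\to b_\iota$.

If $\iota=1$, then $w_t=b|\phi'|$. This gives $b\ge0$, and the lower bound on $v_t$ when $b>0$. The limit as $\rho\to\infty$ follows from \eqref{profile} and $v_t>0$. The ray is outgoing.

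\smallskip
{\it Step 3: the phase of an incoming ray.} Let $\iota=-1$ and $\eta'\in(0,1)$. Choose $\eps$ small and $B$ large. Then choose $t_*$ such that, for $t\le t_*$, we have $\xi(t)\ge B+2$ and $v(t,\rho_1)\le\delta/4$, and the supremum in \eqref{profile} is at most $\eps$. For $t_0<t_*$, apply both parts of Lemma~\ref{lemline} with $\beta(t)=\xi(t_0)-a(t-t_0)$, and evaluate at $\rho=\xi(t)$. If $\eps$ and $1/B$ were small enough, we get
$$|\xi(t)-\beta(t)|\le\eta'\quad\text{for all }t\in[t_0,t_*]\text{ such that }\beta(t)\ge B.$$
As $\xi\ge B+2$, the function $\beta$ cannot reach $B$ on $[t_0,t_*]$, and the estimate holds on this whole interval. So $\xi(t)+at$ satisfies the Cauchy criterion as $t\to-\infty$. Call $g(\omega)$ its limit. Then \eqref{profile} gives \eqref{cone} as $t\to-\infty$. If $t$ is bounded below and $t+\rho\to\infty$, then $v\to1$ by monotonicity, \eqref{profile} and Definition~\ref{deftw}. The ray is incoming.
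\end{proof}

\subsection{A comparison principle}

We now use the sliding method of Berestycki and Nirenberg \cite{bn}. Speeding up one of the two profiles slightly prevents any contact at the outgoing ends.

\begin{pro}\label{procomp}
Let $U$ be a traveling front with speed $\gamma$. Let $V\in C^2(\R\times\Pi)$ satisfy $0<V<1$ and $\cN[V]\le0$, and let $\tau_0\in[-\infty,\infty)$. Assume that:
\begin{itemize}
\item[(a)] $U_\sigma\ge m$ on $\{\sigma\ge\sigma_1,\ \delta/4\le U\le1-\delta/4\}$, for some $m>0$ and $\sigma_1\in\R$;
\item[(b)] $\limsup_{\sigma\to+\infty}\sup_p\big(V(\sigma,p)-U((1+\eps)\sigma,p)\big)\le0$ for each $\eps>0$;
\item[(c)] if $\tau>\tau_0$ and $V\to l$ along a sequence going to infinity with $\sigma$ bounded above, then $\liminf U^\tau\ge l$ along it, with strict inequality when $0<l<1$.
\end{itemize}
Then either $V$ is a translate of $U$, or $U^\tau\ge V$ for all $\tau>\tau_0$. In particular, $V$ is a translate of $U$ if $\tau_0=-\infty$.
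\end{pro}

\begin{proof}
{\it Step 1: a maximum principle.} Fix $\bar\tau>\tau_0$, and $\eta\in(0,\delta/4)$ with $(L+\nu)\eta<m$. The functions $U_\sigma$ and $U_{\sigma\sigma}$ are bounded, and they tend to $0$ as $\sigma\to+\infty$, locally uniformly in $p$. So there is $\sigma_0\ge\sigma_1-\bar\tau$ such that
\begin{equation}\label{small}
3\gamma^{-2}e^{-2\rho}\big(|U_\sigma|+|U_{\sigma\sigma}|\big)\le\nu\eta/2\quad\text{for }\sigma\ge\sigma_0+\bar\tau.
\end{equation}
Let $\cK=\{\sigma\le\sigma_0+1,\ \delta/2\le V\le1-\delta/2\}$. We claim that, if $\tau\ge\bar\tau$ and $U^\tau\ge V$ on $\cK$, then $U^\tau\ge V$ everywhere.

Take $h\in C^2(\R)$ with $0\le h'\le1$, $|h''|\le2$, $h=0$ on $(-\infty,\sigma_0]$ and $h'=1$ on $[\sigma_0+1,\infty)$. For $\eps\in(0,1)$ and $s\ge\tau$, set
$$W_s(\sigma,p)=U\big(\sigma+s+\eps h(\sigma),p\big)+\eps\eta.$$
With $U$ and its derivatives evaluated at the shifted point, \eqref{small} gives
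\begin{align*}
\cN[W_s]&=\eps h'U_\sigma-\eps\gamma^{-2}e^{-2\rho}\big((2h'+\eps h'^2)U_{\sigma\sigma}+h''U_\sigma\big)+f(U)-f(U+\eps\eta)\\
&\ge\eps h'U_\sigma-\eps\nu\eta/2+f(U)-f(U+\eps\eta).
\end{align*}
By (b) and (c), $W_\tau>V$ outside a compact set. As $W_s$ increases with $s$ and $U(+\infty,\cdot)=1$, we have $W_s>V$ everywhere for $s$ large.

Suppose that $W_\tau>V$ fails somewhere. Then, for some $s\ge\tau$, $W_s\ge V$ with equality at a point. At this point $\cN[W_s]\le\cN[V]\le0$. The point is not in $\cK$, since $W_s\ge U^\tau+\eps\eta$. If $V\notin[\delta/2,1-\delta/2]$ there, then $f(U)-f(U+\eps\eta)\ge\eps\nu\eta$, so $\cN[W_s]>0$. Otherwise $\sigma>\sigma_0+1$, and (a) gives $\cN[W_s]\ge\eps(m-\nu\eta/2-L\eta)>0$. Both cases are impossible. Hence $W_\tau>V$, and the claim follows as $\eps\to0$.

\smallskip
{\it Step 2: sliding.} Assume that $V$ is not a translate of $U$. The set $\mathcal I=\{\tau>\tau_0:U^\tau\ge V\}$ is closed in $(\tau_0,\infty)$. For $\bar\tau$ and $\cK$ as above, (c) shows that $U^{\bar\tau}>V$ on $\cK$ outside a compact set $\cK'$. By Step 1, a number $\tau\ge\bar\tau$ belongs to $\mathcal I$ as soon as $U^\tau\ge V$ on $\cK'$. This holds for large $\tau$, so $\mathcal I\neq\emptyset$.

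If $\tau\in\mathcal I$, then $U^\tau>V$ by the strong maximum principle. The same criterion, with $\bar\tau\in(\tau_0,\tau)$, shows that $\mathcal I$ contains a neighborhood of $\tau$. Thus $\mathcal I=(\tau_0,\infty)$. This cannot happen if $\tau_0=-\infty$, because $U(-\infty,\cdot)=0<V$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thex}, \ref{thaxi} and \ref{thplane}}

\begin{proof}[Proof of Theorem~\ref{thex}]
Suppose that a traveling front has speed $\gamma<b$, and let $s\in(\gamma,b)$. By (P), $u(0,\cdot)$ lies above a subsolution of Lemma~\ref{lemball} with $k=1$ and $\beta(t)=R+s't$, where $s<s'<b$. So $u\ge1/4$ at the point $z=st$ of the axis for $t$ large. But $\sigma\to-\infty$ at that point, a contradiction.

Existence is given by Proposition~\ref{proex}. If two fronts satisfy \eqref{cone} with the same $g$, they tend to $1$ uniformly as $\sigma\to+\infty$. Hence (a) and (b) hold, and (c) holds with $\tau_0=0$. A nontrivial translation would change $g$. So Proposition~\ref{procomp}, applied in both orders, shows that the two fronts coincide.

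By \eqref{gradT}, $|\nabla T|\le1/\min(\gamma,a)$, so $d(\Gamma_t,\Gamma_s)\ge\min(\gamma,a)|t-s|$. The axis joins $\Gamma_t$ to $\Gamma_s$ by a segment of length $\gamma|t-s|$. The segments joining them at fixed $(z,\omega)$ have lengths tending to $a|t-s|$ as $z\to+\infty$. Therefore equality holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thaxi}]
We establish two facts for every front covered by Lemma~\ref{lemray}.

\emph{If $\gamma\le b$, then $\gamma=b$ and the front is a translate of $\phi(z+\rho-bt)$.} Call the front $U$ and let $V=\phi(\rho-\gamma\sigma)$. Then $\cN[V]=(\gamma-b)|\phi'|\le0$. Since $b\ge\gamma>0$, Lemma~\ref{lemray} gives (a) and (b). In (c), $l$ is always $0$, so we may take $\tau_0=-\infty$. Hence $V$ is a translate of $U$, which forces $\gamma=b$.

\emph{If $\gamma>b$, then the front has an incoming ray.} Otherwise, call the front $V$ and let $U=U_{\gamma,0}$. Conditions (a) and (b) hold as before, and $l=0$ in (c) by Lemma~\ref{lemray}. So $V$ is a translate of $U_{\gamma,0}$, whose rays are incoming. This is a contradiction.

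Consequently, an axisymmetric front with speed $\gamma>b$ satisfies \eqref{cone} with a constant $g$. By Theorem~\ref{thex}, it is a translate of $U_{\gamma,0}$. Existence follows from \eqref{horo} and Proposition~\ref{proex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thplane}]
{\it Step 1: uniqueness.} By the two facts above, it remains to consider fronts with speed $\gamma>b$ and at least one incoming ray. If both rays are incoming, the front is some $U_{\gamma,g}$ by Theorem~\ref{thex}. If one is outgoing, then $b\ge0$, hence $b>0$ since $c\ne1$.

Let $U$ and $V$ be two fronts of the latter kind. After a reflection and a translation, they have the same incoming ray and the same phase. Lemma~\ref{lemray} gives (a), and (c) with $\tau_0=0$. It also gives (b), because on the outgoing ray
$$\xi_U((1+\eps)\sigma)-\xi_V(\sigma)=\eps b\sigma+o(\sigma)\to+\infty.$$
Proposition~\ref{procomp}, applied in both orders, yields $U=V$.

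\smallskip
{\it Step 2: construction of the front in (iii).} Let $\gamma>b>0$. Take the barriers of Lemma~\ref{lembar} with $g=0$ and $\Theta(z)=z/\gamma$. As $\underline u$ vanishes near the axis, $\underline u\,\mathbf 1_{\{\omega=1\}}$ is a subsolution. Use it instead of $\underline u$ in Step 2 of Section~\ref{sec41}. We obtain a solution $u=U(\sigma,p)=\lim u_j\le\overline u$ with $U_\sigma\ge0$ and $U(-\infty,\cdot)=0$.

On the side $\omega=1$, \eqref{past} still holds, and $U\to1$ as $\rho\to\infty$ with $\sigma$ bounded below. In particular $u(0,\cdot)$ is close to $1$ on arbitrarily large balls. As $b>0$, Lemma~\ref{lemball} and \eqref{liou} give $U(+\infty,\cdot)=1$. Thus \eqref{cone} holds on this side, with phase $R$.

\smallskip
{\it Step 3: the side $\omega=-1$.} By \eqref{FM} and $K\delta_1\le\gamma-b$, the function $\phi(\rho-\gamma\sigma-D')+\delta_1$ is a supersolution. For $D'$ large, it lies above $u$, hence above each $u_j$, on the axis. Each $u_j$ starts from $0$ on the side $\omega=-1$. So this supersolution bounds $u_j$, and then $u$, on that side. By \eqref{liou}, the restriction $v$ of $U$ to the ray $\omega=-1$ tends to $0$ as $\rho\to\infty$, uniformly for $\sigma$ bounded above.

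Now apply Lemma~\ref{lemline} to $v$ with $\iota=1$ and $\eps=\delta/2$. Since $v\to1$ locally uniformly as $\sigma\to+\infty$, its lower estimate applies for some large $t_0$, with $\beta(t_0)=B_0$. Since $v(t_0,+\infty)=0$, its upper estimate applies with $\beta(t_0)$ large. For $\sigma\ge t_0$ and $\rho\ge\rho_1$, we get
$$\phi(\rho-b\sigma+C)-q\le v\le\phi(\rho-b\sigma-C)+q,$$
where $q\to0$ as $\min(\sigma,\rho)\to\infty$. Together with the limits already known, this gives the behavior stated in (iii). Finally, \eqref{arrival} holds with $T=z/\gamma-\rho/a$ for $\omega=1$ and $T=z/\gamma+\rho/b$ for $\omega=-1$. This function is $C^{1,1}_{loc}$, and $|\nabla T|$ is bounded above and below by \eqref{geom}. So $u$ is a traveling front.
\end{proof}

\section{The mean speeds of transition fronts}\label{sec6}

\begin{proof}[Proof of Proposition~\ref{proricci}]
Fix $\eps>0$ and a small $\delta_1$ as in Lemma~\ref{lemball}. Let $t<t'$ and $y\in\Gamma_{t'}$. The constants below do not depend on the times or on the points.

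{\it Step 1: the lower bound.} We may assume that $s=c-nk-\eps>0$. Let $x\in\Gamma_t$. By (P), $u(t,\cdot)\ge\phi(h-R)-\delta_1$ for a center $o$ with $d(o,x)\le C$. Lemma~\ref{lemball} gives $u(t',\cdot)\ge1/2-\delta_1>\delta_1$ where $h\le R+s(t'-t)$. By (P), $u(t',\cdot)\le\delta_1$ at some point within distance $C$ of $y$. Hence $d(x,y)\ge s(t'-t)-C$.

{\it Step 2: the upper bound.} Let $s=c+nk+\eps$, and suppose that $d(y,\Gamma_t)\ge s(t'-t)+4C_2$ with $C_2$ large. On the ball $B(y,s(t'-t)+2C_2)$, either $u(t,\cdot)\le\delta_1$ throughout or $u(t,\cdot)\ge1-\delta_1$ throughout.

In the first case, use the supersolution of Lemma~\ref{lemball} with $o=y$ and $\beta(\tau)=s(t'-\tau)+C_2$. It gives $u(t',\cdot)\le1/2+\delta_1<1-\delta_1$ where $h\le C_2$, which contradicts (P) if $C_2$ is large. In the second case, argue in the same way with $1-u$, which solves a bistable equation with one-dimensional speed $-c\le c$. Thus $d(\Gamma_t,\Gamma_{t'})\le s(t'-t)+4C_2$. Since $\eps$ is arbitrary, the proof is complete.
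\end{proof}

\begin{proof}[Proof of Theorem~\ref{thspeed}]
{\it Step 1: all the speeds occur.} By Proposition~\ref{proricci}, every mean speed lies in $[\max(b,0),a]$. Theorem~\ref{thex} provides all these values except the left endpoint. If $b\ge0$, the endpoint is the mean speed of $\phi(z+\rho-bt)$.

If $b<0$, we construct a steady front, as is done for balanced reactions in \cite{bm}. Let $y$ be the signed distance to $\Pi$, so that $|\nabla y|=1$ and $\Delta y=n\tanh y$. By \eqref{Nphi},
$$\cN[\phi(y\pm R)]=(c-n\tanh y)\,\phi'(y\pm R).$$
The first factor tends to $a>0$ as $y\to-\infty$, and to $b<0$ as $y\to+\infty$. By \eqref{FM}, if $\delta_1$ is small and then $R$ is large, $\max(\phi(y+R)-\delta_1,0)$ is a subsolution and $\min(\phi(y-R)+\delta_1,1)$ is a supersolution. They are ordered, so a steady state lies between them. By \eqref{liou}, it tends to $1$ as $y\to-\infty$ and to $0$ as $y\to+\infty$. It is a transition front with $\Gamma_t=\Pi$ and mean speed $0$.

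{\it Step 2: different lower and upper speeds.} Choose $\Theta$ as in \eqref{Theta}, such that $\Theta'$ takes each of the values $1/\gamma_\pm$ on arbitrarily long intervals. Let $u$ be given by Proposition~\ref{proex}. From \eqref{gradT}, and by joining the interfaces along the axis,
$$\gamma_-|t-s|\le d(\Gamma_t,\Gamma_s)\le|\Theta^{-1}(t)-\Theta^{-1}(s)|\le\gamma_+|t-s|.$$
So the lower mean speed is $\gamma_-$, and the upper one is at most $\gamma_+$.

Fix $\rho_0>0$. There are times $t<s$, with $s-t$ arbitrarily large, such that $\Theta'=1/\gamma_+$ on $\Theta^{-1}([t,s+\rho_0/a])$. In the set $\{t\le T\le s\}$, we then have $\Theta'(z)=1/\gamma_+$ wherever $\rho\le\rho_0$. As $a\ge\gamma_+$, \eqref{gradT} gives
$$|\nabla T|\le\frac1{\gamma_+}+\frac{e^{-\rho_0}}{\gamma_-}\quad\text{in }\{t\le T\le s\}.$$
Every path from $\Gamma_t$ to $\Gamma_s$ crosses this set. The upper mean speed is therefore at least $(1/\gamma_++e^{-\rho_0}/\gamma_-)^{-1}$. Letting $\rho_0\to\infty$ ends the proof.
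\end{proof}

\end{document}
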